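\documentclass[reqno]{amsart}

\newcommand{\R}{\mathbb R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Stable nonlocal minimal cones in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stable cones for the $s$-perimeter in $\R^8$, the first dimension
in which they can be singular when $s$ is close to $1$. In this range we
prove that the two-sheeted nonlocal Lawson cone is the only stable cone
with disconnected link. Any stable cone other than a hyperplane or a
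nonlocal Lawson cone must be close to a classical stable cone that is not
quadratic, an object of which no example is known. The main step is the
classification of the positive stable homogeneous solutions of
$\Delta U=6/U$ in $\R^7$.
\end{abstract}

\maketitle

\section{Introduction}

The fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{crs}
assigns to a set $E\subset\R^N$, an open set $\Omega$ and an order
$0<s<1$ the energy
$$
Per_s(E,\Omega)=\frac12\iint_{\R^{2N}\setminus(\Omega^c\times\Omega^c)}
\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{N+s}}\,dx\,dy .
$$
A $C^2$ boundary $\Sigma=\partial E$ is critical for it, or
{\em $s$-minimal}, when
\begin{equation}\label{H}
H^s_\Sigma(x):=\pv\int_{\R^N}
\frac{\chi_E(y)-\chi_{\R^N\setminus E}(y)}{|x-y|^{N+s}}\,dy=0,
\qquad x\in\Sigma .
\end{equation}
Such a surface is in fact smooth \cite{bfv}. If $\nu$ is the exterior
normal, the Jacobi operator computed in \cite{ddw1,ffmmm} is
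$$
\JJ^s_\Sigma[h](x)=\pv\int_\Sigma\frac{h(y)-h(x)}{|x-y|^{N+s}}\,dy
+c_\Sigma^2(x)h(x),\qquad
c_\Sigma^2(x)=\int_\Sigma\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{N+s}}\,dy .
$$

By a {\em cone} we mean the boundary $\Sigma$ of a dilation invariant open
set, whose {\em link} $\Sigma\cap S^{N-1}$ is a nonempty embedded $C^2$
hypersurface. An $s$-minimal cone is {\em stable} if
\begin{equation}\label{stable}
\int_\Sigma c_\Sigma^2h^2\le\frac12\int_\Sigma\int_\Sigma
\frac{(h(x)-h(y))^2}{|x-y|^{N+s}}\,dx\,dy
\quad\text{for all }h\in C_0^\infty(\Sigma\setminus\{0\}).
\end{equation}

\medskip
In the classical theory, stable minimal cones are flat for $3\le N\le7$
\cite{simons}. In $\R^8$ there are three stable Lawson cones
$$
C_m^n=\{(y,z)\in\R^m\times\R^n:\ (m-1)|z|^2=(n-1)|y|^2\},
\quad (m,n)=(4,4),(5,3),(6,2),
$$
see \cite{bdg,lawson}. We call a classical stable minimal cone in $\R^8$
{\em exotic} if it is neither a hyperplane nor a rotation of one of these.
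No exotic cone is known, and whether one exists is an open problem. The
first Jacobi eigenvalue of an embedded link has recently been shown to
have a gap at the Lawson cones \cite{gap}, but the gap is not known to be
large enough to decide the question; see the discussion in \cite{frame}.

D\'avila, del Pino and Wei \cite{ddw1,ddw2} proved that for all
$m,n\ge1$ exactly one of the cones $\{|z|=\alpha|y|\}$, $\alpha>0$, is
$s$-minimal. It is denoted by $C_m^n(s)$. The cone $C_{N-1}^1(s)$ has two
sheets and no classical counterpart. The stability ranges of these cones
were determined by Gui, Qian, Wei and Zhao \cite{gqwz}. Minimality was
proved for $C_4^3(s)$ and small $s$ by Palatucci \cite{palatucci}, and for
$C_4^4(s)$ by Novaga and Paolini \cite{np} and del Pino and Wei
\cite{dpw}. One would like to know whether, in the first singular
dimension, the Lawson cones are the only stable ones.

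\medskip
The classification results available so far concern dimensions in which
all the cones considered are flat. This is the case for minimizing cones
in $\R^2$ \cite{sv}, and for stable cones in $\R^3$
\cite{ccs,tsiamis,thompson}. For $s$ close to $1$ it is the case for
minimizing cones when $N\le7$ \cite{cv}, and for stable cones when
$3\le N\le7$ \cite{cdsv,dstv}. The work closest to ours is that of
Dipierro, Serra, Tsiamis and Valdinoci, who also obtained compactness in
dimension eight. We shall use their result in the following form.

\begin{theoremA}[{\cite[Theorems 1.2 and 1.4]{dstv}}]
Let $s_k\to1$ and let $\Sigma_k\subset\R^8$ be non-flat stable
$s_k$-minimal cones. Along a subsequence their links converge, as $C^2$
graphs, in one of the following two ways.
\begin{itemize}
\item[(a)] With multiplicity one, to the link of a non-flat classical
stable minimal cone.
\item[(b)] With multiplicity two, to an equator. In this case the two
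sheets of the link are at distance at least $c\sqrt{1-s_k}$, with $c>0$
independent of $k$.
\end{itemize}
\end{theoremA}

The cone $C_7^1(s)$ shows that (b) occurs. Theorem A does not say which
other cones collapse in this way, and the classical limit, a hyperplane,
carries no information about them. Our first result is that there are
none.

\begin{theorem}\label{thm1}
There is $s_0<1$ such that for $s\in(s_0,1)$ every stable $s$-minimal cone
in $\R^8$ with disconnected link is a rotation of $C_7^1(s)$.
\end{theorem}

We then identify all the cones that converge to the known classical ones.

\begin{theorem}\label{thm2}
Given $\delta>0$ there is $s_\delta<1$ such that, for
$s\in(s_\delta,1)$, every stable $s$-minimal cone $\Sigma\subset\R^8$
satisfies one of the following.
\begin{itemize}
\item[(i)] $\Sigma$ is a hyperplane.
\item[(ii)] $\Sigma$ is a rotation of $C_4^4(s)$, $C_5^3(s)$, $C_6^2(s)$
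or $C_7^1(s)$.
\item[(iii)] The link of $\Sigma$ is a normal graph, with $C^2$ norm less
than $\delta$, over the link of an exotic classical cone.
\end{itemize}
\end{theorem}

The cones in (ii) are stable for $s$ close to $1$, see
\cite{ddw2,dstv,gqwz}. Hence we obtain:

\begin{corollary}
If there are no exotic classical cones, then for $s$ close to $1$ there
are, up to rotations, exactly four non-flat stable $s$-minimal cones in
$\R^8$, the four nonlocal Lawson cones.
\end{corollary}

Theorems \ref{thm1} and \ref{thm2} are unconditional, but they fall short
of a complete classification: excluding (iii) is left to the classical
problem, which we do not solve. Nor do we address the flatness of stable
cones in dimensions $4$, $5$ and $6$ for general $s$.

\medskip
The rescaled gap between two collapsing sheets is governed by the equation
$\Delta U=6/U$ in $\R^7$, as was found in \cite{ddw2} and developed in
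\cite{cdsv,dstv}. Stable solutions of this equation were studied by
Meadows \cite{meadows}, and $7$ is the first dimension in which the radial
cone is stable. The heart of the paper is that in this dimension it is the
only stable cone. We write $\av{\cdot}$ for the average over $S^6$.

\begin{theorem}\label{thm3}
Let $v$ be a smooth positive function on $S^6$ such that
\begin{equation}\label{eqv}
\Delta v+6v=\frac6v
\end{equation}
and
\begin{equation}\label{stv}
6\av{v^{-2}\varphi^2}\le\av{|\nabla\varphi|^2}+\frac{25}4\av{\varphi^2}
\quad\text{for all }\varphi\in C^\infty(S^6).
\end{equation}
Then $v\equiv1$.
\end{theorem}

The constant solution satisfies \eqref{stv} with a margin of $1/4$, so
this is a gap theorem with a prescribed constant, and a compactness
argument cannot give it. The proof plays two facts against each other.
Stability, tested with $1/v$ as in \cite{meadows}, bounds the energy of
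$1/v$ from above. On the other hand $v+1/v-2$ is nonnegative, and this
constrains its spherical harmonics enough to bound the same energy from
below, unless $v\equiv1$. The use of positivity is borrowed from the
linear programming method for spherical codes \cite{dgs}.

\medskip
Theorem \ref{thm3} is proved in section \ref{s2}. Section \ref{s3}
contains a compactness statement for linear equations as $s\to1$. In
sections \ref{s4} and \ref{s5} we treat cases (b) and (a) of Theorem A,
by nondegeneracy arguments of a familiar type, and conclude the proofs of
theorems \ref{thm1} and \ref{thm2}.

\section{Uniqueness for the limit equation}\label{s2}

For a function $f$ on $S^6$ let $f_\ell$ be its component in the space of
spherical harmonics of degree $\ell$. The eigenvalue of $-\Delta$ on this
space, and its dimension, are
$$
\lambda_\ell=\ell(\ell+5),\qquad
D_\ell=\frac{(2\ell+5)(\lambda_\ell+4)(\lambda_\ell+6)}{120}.
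$$
Let $\sigma$ be the normalized measure of $S^6$. The addition formula
gives
\begin{equation}\label{add}
\av{f_\ell^2}=D_\ell\iint G_\ell(x\cdot y)f(x)f(y)\,d\sigma(x)\,d\sigma(y),
\end{equation}
where $G_\ell$ is the Gegenbauer polynomial with $G_\ell(1)=1$. It
satisfies $|G_\ell|\le1$ on $[-1,1]$. In the variable $\xi=t^2$,
$$
G_2=\frac{7\xi-1}6,\qquad G_4=\frac{33\xi^2-18\xi+1}{16},\qquad
G_6=\frac{143\xi^3-143\xi^2+33\xi-1}{32}.
$$
For $\ell\ge2$ let us set
$$
\mu_\ell=\frac{\lambda_\ell}6-1,\qquad
b_\ell=\frac{\mu_\ell D_\ell}{(\mu_\ell-1)^2},\qquad
\rho_\ell=\lambda_\ell\mu_\ell .
$$
The sequences $\mu_\ell$ and $\rho_\ell$ are increasing. The first values
are in table \ref{t1}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\ell$&2&3&4&5&6\\ \hline
$D_\ell$&27&77&182&378&714\\
$\mu_\ell$&$4/3$&3&5&$22/3$&10\\
$b_\ell$&324&$231/4$&$455/8$&$24948/361$&$2380/27$\\
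$\rho_\ell$&$56/3$&72&180&$1100/3$&660\\ \hline
\end{tabular}
\medskip
\caption{Exact values of the coefficients.}\label{t1}
\end{table}

\begin{prop}\label{LP}
Let $f\ge0$ be smooth on $S^6$ with $\av f>0$, and let
$$
p_\ell=\frac{\av{f_\ell^2}}{D_\ell\av f^2},\qquad
X=\sum_{\ell\ge2}b_\ell p_\ell,\qquad
Z=\sum_{\ell\ge2}\rho_\ell b_\ell p_\ell .
$$
Then $Z\ge\frac8{63}X^2$.
\end{prop}

\noindent{\bf Proof.}
By \eqref{add}, $p_\ell$ is the integral of $G_\ell$ against a probability
measure on $[-1,1]$ that does not depend on $\ell$. In particular
$0\le p_\ell\le1$. For $0\le\xi\le1$ we have
\begin{align*}
G_4-\tfrac54G_2+\tfrac{27}{50}
&=\tfrac{33}{16}\xi^2-\tfrac{31}{12}\xi+\tfrac{973}{1200}>0,\\
G_6-\tfrac78G_2+\tfrac{11}{20}
&=\tfrac{143}{32}(\xi^3-\xi^2)+\tfrac1{96}\xi+\tfrac{319}{480}>0 .
\end{align*}
The first inequality holds because the discriminant is negative, and the
second because $\xi^3-\xi^2\ge-\frac4{27}$. Therefore
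\begin{equation}\label{p46}
p_4\ge\tfrac54p_2-\tfrac{27}{50},\qquad
p_6\ge\tfrac78p_2-\tfrac{11}{20}.
\end{equation}

\medskip\noindent{\bf Claim 1.} The inequality holds if $X\le900$.

We use $Z-\alpha X=\sum(\rho_\ell-\alpha)b_\ell p_\ell$, and discard or
decrease terms with a nonnegative coefficient. Table \ref{t1},
\eqref{p46} and $0\le p_\ell\le1$ give $Z\ge\frac{56}3X$ and
\begin{align*}
Z-47X&\ge-9180\,p_2+7344\,p_4\ge-3970,\\
Z-80X&\ge-19872\,p_2-462\,p_3+5600\,p_4+14720\,p_6\ge-11600,\\
Z-180X&\ge-52272\,p_2-6237\,p_3+42000\,p_6\ge-45000 .
\end{align*}
Each of these four affine lower bounds for $Z$ is at least
$\frac8{63}X^2$ at both endpoints of the corresponding interval in table
\ref{t2}. By convexity it is so on the whole interval.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
bound for $Z$&interval&bound at endpoints&$\frac8{63}X^2$, rounded up\\
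\hline
$\frac{56}3X$&$[0,147]$&0,\ 2744&0,\ 2744\\
$47X-3970$&$[147,235]$&2939,\ 7075&2744,\ 7013\\
$80X-11600$&$[235,400]$&7200,\ 20400&7013,\ 20318\\
$180X-45000$&$[400,900]$&27000,\ 117000&20318,\ 102858\\ \hline
\end{tabular}
\medskip
\caption{Comparison at the endpoints.}\label{t2}
\end{table}

\medskip\noindent{\bf Claim 2.} The inequality holds if $X>900$.

Let $B_L=\sum_{\ell=2}^Lb_\ell$. We first check that
\begin{equation}\label{rhoB}
\rho_L\ge\tfrac{32}{63}B_L\quad\text{for all }L\ge5 .
\end{equation}
For $L=5$ this follows from $B_5<508$. For $\ell\ge6$ we have
$\lambda_\ell\ge66$, and so
$$
b_\ell=\frac{(2\ell+5)(\lambda_\ell-6)}{20}\,
\frac{(\lambda_\ell+4)(\lambda_\ell+6)}{(\lambda_\ell-12)^2}
\le\frac{(2\ell+5)(\lambda_\ell-6)}{10},
$$
while
$$
\rho_\ell-\rho_{\ell-1}
=\frac{(2\ell+4)(\lambda_\ell+\lambda_{\ell-1}-6)}6\ge b_\ell .
$$
Thus \eqref{rhoB} follows by induction.

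Since $2B_4<900$ and $B_L\to\infty$, there is $L\ge5$ with
$2B_{L-1}<X\le2B_L$. As $p_\ell\le1$, the terms with $\ell\ge L$
contribute at least $X/2$ to $X$. Hence
$$
Z\ge\frac{\rho_LX}2\ge\frac{\rho_L}{4B_L}X^2\ge\frac8{63}X^2 .
$$
\qed

\medskip\noindent{\bf Proof of theorem \ref{thm3}.}
Let $u=1/v$ and $T=\av{|\nabla u|^2}$. Equation \eqref{eqv} says that
$$
\av u=\av v,\qquad u_1=0,\qquad
v_\ell=-\frac{u_\ell}{\mu_\ell}\quad(\ell\ge2).
$$
Writing $a_\ell=\av{u_\ell^2}$ and using $\av{uv}=1$, we find
\begin{equation}\label{uv}
\av u^2-1=\sum_{\ell\ge2}\frac{a_\ell}{\mu_\ell},\qquad
T=\sum_{\ell\ge2}\lambda_\ell a_\ell .
\end{equation}

\medskip\noindent{\bf Upper bound for $T$.}
Multiplying \eqref{eqv} by $u^3$ and integrating gives
$3T+6\av{u^2}=6\av{u^4}$. Inequality \eqref{stv} with $\varphi=u$ gives
$6\av{u^4}\le T+\frac{25}4\av{u^2}$. Hence $T\le\frac18\av{u^2}$. On the
other hand, by \eqref{uv} and $6\mu_\ell\ge8$,
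$$
\av{u^2}=1+\sum_{\ell\ge2}\Big(1+\frac1{\mu_\ell}\Big)a_\ell
=1+\sum_{\ell\ge2}\frac{\lambda_\ell a_\ell}{6\mu_\ell}\le1+\frac T8 .
$$
It follows that
\begin{equation}\label{upper}
T\le\frac8{63}.
\end{equation}

\medskip\noindent{\bf Lower bound for $T$.}
Let $f=u+v-2=(v-1)^2/v\ge0$, and suppose that $v\not\equiv1$, so that
$\av f>0$. We have $\av f=2(\av u-1)$, and
$f_\ell=(1-1/\mu_\ell)u_\ell$ for $\ell\ge2$. In the notation of
proposition \ref{LP} this means $a_\ell/\mu_\ell=\av f^2b_\ell p_\ell$.
Thus \eqref{uv} becomes
$$
\av f+\tfrac14\av f^2=\av f^2X,\qquad T=\av f^2Z .
$$
The first identity gives $\av fX>1$, and then
$$
T\ge\frac8{63}\av f^2X^2>\frac8{63}.
$$
This contradicts \eqref{upper}.
\qed

\begin{remark}\rm
The function $v=(\frac65(1-x_7^2))^{1/2}$ solves \eqref{eqv} away from two
points and has $6\av{v^{-2}}=\frac{25}4$. So the constant test function in
\eqref{stv} does not separate the radial cone from the cylinder over the
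radial cone of $\R^6$.
\end{remark}

\section{Linear equations as $s\to1$}\label{s3}

From now on $N=8$, $s=s_k\to1$ and $\ve=1-s$. We drop the index $k$ when
this causes no confusion, and we let $\omega$ be the volume of the unit
ball of $\R^7$.

Let $C\subset\R^8$ be a fixed cone with smooth link $\Gamma$, and put
$C^*=C\setminus\{0\}$. For a bounded symmetric function $a$ on
$C\times C$ define
$$
\EE^a(\phi,\psi)=\frac\ve\omega\int_C\int_C a(x,y)
\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^{8+s}}\,dx\,dy .
$$
The integral converges absolutely if $\phi$ and $\psi$ are Lipschitz and
$\psi$ has compact support. This is the weak form of the operator
$$
L^a\phi(x)=\frac{2\ve}\omega\,\pv\int_Ca(x,y)
\frac{\phi(y)-\phi(x)}{|x-y|^{8+s}}\,dy,
$$
that is, $\EE^a(\phi,\psi)=-\int\psi L^a\phi$ whenever the principal value
converges uniformly on the support of $\psi$. A Taylor expansion in graph
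coordinates shows that, for $\psi\in C_0^\infty(C^*)$,
$L^1\psi\to\Delta_C\psi$ locally uniformly in $C^*$. At a positive
distance from the support of $\psi$ we have
$|L^1\psi|\le c\,\ve(1+|x|)^{-8-s}$.

\begin{prop}\label{compact}
Let $a_k$ be symmetric with $\sup|a_k-1|\to0$. Let $\phi_k$ be Lipschitz
functions on $C$, homogeneous of degree one and bounded in $L^2(\Gamma)$,
and let $f_k$ be bounded in $L^2_{loc}(C^*)$. Assume that
$$
\EE^{a_k}(\phi_k,\psi)=-\int_Cf_k\psi
$$
for all Lipschitz $\psi$ with compact support in $C^*$. Then, along a
subsequence, $\phi_k\to\phi$ in $L^2(\Gamma)$, $f_k\rightharpoonup f$ in
$L^2_{loc}(C^*)$, and $\Delta_C\phi=f$ in the sense of distributions in
$C^*$.
\end{prop}

\noindent{\bf Proof.}
By homogeneity, for $r>0$ and $x$ in a compact set,
\begin{equation}\label{tail}
\int_{C\setminus B_r(x)}\frac{|\phi_k(y)|}{|x-y|^{8+s}}\,dy\le c(r),
\end{equation}
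uniformly in $k$. For $\eta\in C_0^\infty(C^*)$ we have the identity
$$
\EE^{a_k}(\eta\phi_k,\eta\phi_k)=-\int_Cf_k\eta^2\phi_k
+\frac\ve\omega\iint a_k\,\phi_k(x)\phi_k(y)
\frac{(\eta(x)-\eta(y))^2}{|x-y|^{8+s}} .
$$
The right-hand side is bounded. Indeed, for $|x-y|\ge1$ we use
\eqref{tail}, and for $|x-y|<1$ we use the Cauchy--Schwarz inequality and
$\ve\int_{C\cap B_1(x)}|x-y|^{-6-s}dy\le c$. The compactness theorem of
Bourgain, Brezis and Mironescu \cite{bbm}, applied in charts, shows that
$\phi_k$ is precompact in $L^2_{loc}(C^*)$, hence in $L^2(\Gamma)$.

Fix $\psi\in C_0^\infty(C^*)$ and take $\eta=1$ near its support. We split
$\phi_k=\eta\phi_k+(1-\eta)\phi_k$, and apply the Cauchy--Schwarz
inequality to the first part and \eqref{tail} to the second. This gives
$$
|\EE^{a_k}(\phi_k,\psi)-\EE^1(\phi_k,\psi)|\le c\sup|a_k-1|\to0 .
$$
Finally,
$\EE^1(\phi_k,\psi)=-\int\phi_kL^1\psi\to-\int\phi\,\Delta_C\psi$.
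\qed

\section{Cones with two sheets}\label{s4}

\begin{prop}\label{two}
In case {\rm(b)} of Theorem A, $\Sigma_k$ is a rotation of $C_7^1(s_k)$
for all large $k$.
\end{prop}

\noindent{\bf Proof.}
It suffices to prove this along a subsequence of any given subsequence.
We write points of $\R^8$ as $(x,z)\in\R^7\times\R$ and take $\{z=0\}$ as
the limit hyperplane. Then $\Sigma_k$ is the union of two graphs
$z=g_1(x)$ and $z=g_2(x)$. The functions $g_i$ are homogeneous of degree
one and tend to zero in $C^2(S^6)$, so their Lipschitz constants in $\R^7$
tend to zero. Set
$$
\tau=\sqrt{\ve/6},\qquad d=g_2-g_1 .
$$
Note that $\tau^{1-s}\to1$. By Theorem A,
\begin{equation}\label{sep}
d(x)\ge c\,\tau|x| .
\end{equation}

After a small rotation we may assume that
\begin{equation}\label{orth}
\av{(g_1+g_2)\,x}=0 .
\end{equation}
Indeed, for small $b\in\R^7$ apply the rotation in the plane of $b$ and
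the $z$-axis that takes $\{z=0\}$ to $\{z=b\cdot x\}$. The left-hand side
of \eqref{orth} becomes a continuous function of $b$ which converges
uniformly to $\frac27b$. By Brouwer's theorem it has a zero $b_k\to0$.
Inequality \eqref{sep} is preserved, with a smaller $c$.

\medskip\noindent{\bf The equations.}
Let $F(t)=\int_0^t(1+r^2)^{-\frac{8+s}2}dr$ and $\bar F=F(\infty)-F$.
Integrating \eqref{H} along vertical lines we obtain, for $x\ne0$,
\begin{equation}\label{sys}
\MM[g_2]=I_2,\qquad \MM[g_1]=-I_1,
\end{equation}
where
\begin{align*}
\MM[g](x)&=\frac{2\ve}\omega\,\pv\int_{\R^7}
F\Big(\frac{g(y)-g(x)}{|x-y|}\Big)\frac{dy}{|x-y|^{7+s}},\\
I_2(x)&=\frac{2\ve}\omega\int_{\R^7}
\bar F\Big(\frac{g_2(x)-g_1(y)}{|x-y|}\Big)\frac{dy}{|x-y|^{7+s}},\\
I_1(x)&=\frac{2\ve}\omega\int_{\R^7}
\bar F\Big(\frac{g_2(y)-g_1(x)}{|x-y|}\Big)\frac{dy}{|x-y|^{7+s}} .
\end{align*}
If $g$ and $\hat g$ are $C^2$ away from the origin and have Lipschitz
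constants $o(1)$, then
\begin{equation}\label{diff}
\MM[g]-\MM[\hat g]=L^a(g-\hat g),\qquad
a(x,y)=\int_0^1F'\Big(\frac{g^t(y)-g^t(x)}{|x-y|}\Big)dt,
\end{equation}
where $g^t=tg+(1-t)\hat g$. The function $a$ is symmetric, and $a\to1$
uniformly. The principal values converge locally uniformly in
$\R^7\setminus\{0\}$, so proposition \ref{compact} can be used with
$C=\R^7$.

Both $g_2(x)-g_1(y)$ and $g_2(y)-g_1(x)$ are equal to $d(x)+o(1)|x-y|$,
uniformly in $x$ and $y$. Hence the squared distance from a point over $x$
in one sheet to the point over $y$ in the other is
\begin{equation}\label{dist}
(1+o(1))\big(|x-y|^2+d(x)^2\big).
\end{equation}
We also have, for $t>0$,
\begin{equation}\label{cs}
\int_{\R^7}\frac{dy}{(|y|^2+t^2)^{\frac{8+s}2}}=\frac{c_s}{t^{1+s}},
\qquad c_s\to\frac{\pi^{7/2}}{\Gamma(9/2)}=\omega .
\end{equation}
Since $|\bar F'|\le c\bar F$ on $[-1,\infty)$, replacing the arguments of
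$\bar F$ in $I_1$ and $I_2$ by $d(x)/|x-y|$ changes these integrals by a
factor $1+o(1)$. Integrating \eqref{cs} from $d(x)$ to infinity we get
\begin{equation}\label{I}
I_i(x)=(12+o(1))\,\tau^2d(x)^{-s},\qquad i=1,2 .
\end{equation}

In particular, take $g_2=-g_1=\beta\tau|x|$ with $\beta>0$ fixed. Then
$\tau^{-1}(\MM[g_2]-I_2)\to6\beta-6/\beta$ on $S^6$, and this limit
changes sign at $\beta=1$. By continuity in $\beta$ and the uniqueness
theorem of \cite{ddw1},
\begin{equation}\label{alpha}
C_7^1(s_k)=\{|z|=\alpha_k|x|\},\qquad \alpha_k/\tau_k\to1 .
\end{equation}

\medskip\noindent{\bf Claim 1.} The functions $U_k=d/(2\tau)$ converge to
$|x|$ in $L^2(S^6)$.

By \eqref{sys}, \eqref{diff} and \eqref{I},
\begin{equation}\label{Uk}
L^aU_k=(6+o(1))\,U_k^{-s}.
\end{equation}
By \eqref{sep} the right-hand side is locally bounded in
$\R^7\setminus\{0\}$, uniformly in $k$. Suppose that the norms of $U_k$ in
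$L^2(S^6)$ were unbounded. Dividing by them and applying proposition
\ref{compact}, we would find a nonzero, nonnegative harmonic function that
is homogeneous of degree one. Such a function is linear, so this is
impossible.

Thus, along a subsequence, $U_k\to U$ in $L^2(S^6)$ and almost everywhere,
with $U\ge c|x|$ and $\Delta U=6/U$ in $\R^7\setminus\{0\}$. By elliptic
regularity $U$ is smooth there, and $v=U|_{S^6}$ solves \eqref{eqv}.

Next let $\psi\in C_0^\infty(\R^7\setminus\{0\})$. We use \eqref{stable},
multiplied by $\ve/\omega$, with $h(x,g_i(x))=\psi(x)$ on both sheets. On
the right-hand side, the pairs of points that lie in the same sheet
contribute $\int|\nabla\psi|^2+o(1)$ in total. By \eqref{dist} and
\eqref{sep}, the pairs in different sheets contribute at most
$$
c\,\ve+c\,\ve\int_{|y|<1}\frac{|y|^2\,dy}{(|y|^2+\tau^2)^{\frac{8+s}2}}
\le c\,\ve|\log\tau|\to0 .
$$
On the left-hand side we keep in $c_\Sigma^2$ only the contribution of the
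opposite sheet, on which $1-\nu(x)\cdot\nu(y)=2+o(1)$. By \eqref{dist} and
\eqref{cs},
$$
\frac\ve\omega\,c_\Sigma^2\ge(2+o(1))\,\ve\,d^{-1-s}
=(3+o(1))\,U_k^{-1-s}
$$
on each sheet. Passing to the limit,
$$
\int_{\R^7}\frac{6\psi^2}{U^2}\le\int_{\R^7}|\nabla\psi|^2 .
$$
We take $\psi=\eta(|x|)\varphi(x/|x|)$. The infimum of
$\int\eta'^2r^6dr\big/\int\eta^2r^4dr$ is $25/4$, so \eqref{stv} holds.
Theorem \ref{thm3} gives $v\equiv1$, and the claim is proved.

\medskip\noindent{\bf Claim 2.} For large $k$, $g_2=-g_1=\alpha_k|x|$.

Let $\hat g_2=-\hat g_1=\alpha_k|x|$. If the claim fails we may write,
along a subsequence,
$$
g_i-\hat g_i=m_k\phi_{i,k},\qquad m_k>0,\qquad
\av{\phi_{1,k}^2+\phi_{2,k}^2}=1 .
$$
Put $g_i^t=tg_i+(1-t)\hat g_i$ and $d^t=g_2^t-g_1^t$. Subtracting the two
systems \eqref{sys} gives $L^{a_i}\phi_{i,k}=f_{i,k}$, with $a_i$ as in
\eqref{diff} and
\begin{align*}
f_{2,k}(x)&=-\int_{\R^7}\KK(x,y)\big(\phi_{2,k}(x)-\phi_{1,k}(y)\big)\,dy,\\
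f_{1,k}(x)&=\int_{\R^7}\KK(y,x)\big(\phi_{2,k}(y)-\phi_{1,k}(x)\big)\,dy,\\
\KK(x,y)&=\frac{2\ve}\omega\int_0^1
\big(|x-y|^2+(g_2^t(x)-g_1^t(y))^2\big)^{-\frac{8+s}2}dt .
\end{align*}

Estimates \eqref{sep} and \eqref{dist} hold for the pairs $g_1^t,g_2^t$,
uniformly in $t$. Hence, for $x$ in a compact subset of
$\R^7\setminus\{0\}$,
\begin{equation}\label{K}
\KK(x,y)+\KK(y,x)\le\frac{c\,\tau^2}{(|x-y|^2+\tau^2)^{\frac{8+s}2}} .
\end{equation}
Moreover, the integrals in $y$ of $\KK(x,y)$ and of $\KK(y,x)$ both equal
$$
(2+o(1))\,\ve\int_0^1d^t(x)^{-1-s}dt .
$$
By Claim 1 and \eqref{alpha}, this converges to $3/|x|^2$ almost
everywhere along a subsequence, and it is locally bounded.

The kernel on the right of \eqref{K} has bounded integral and concentrates
at $y=x$. By Young's inequality and \eqref{tail}, the functions $f_{i,k}$
are bounded in $L^2_{loc}$. Proposition \ref{compact} then gives
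$\phi_{i,k}\to\phi_i$ in $L^2(S^6)$, with $\av{\phi_1^2+\phi_2^2}=1$.
Translations are uniformly continuous on convergent sequences in
$L^2_{loc}$. So, by \eqref{K} and \eqref{tail}, replacing $\phi_{j,k}(y)$
by $\phi_{j,k}(x)$ in $f_{i,k}$ produces an error that tends to zero in
$L^2_{loc}$. We conclude that
$$
\Delta\phi_2=-\frac{3(\phi_2-\phi_1)}{|x|^2},\qquad
\Delta\phi_1=\frac{3(\phi_2-\phi_1)}{|x|^2}
\qquad\text{in }\R^7\setminus\{0\}.
$$

The sum $\phi_1+\phi_2$ is harmonic and homogeneous of degree one, hence
linear. It vanishes by \eqref{orth}. The difference $w=\phi_2-\phi_1$
satisfies $\Delta_{S^6}w+12w=0$. The spectrum of $S^6$ begins with
$0,6,14$, so $w=0$ as well. This contradicts the normalization, and proves
the claim and the proposition.
\qed

\section{Cones close to a classical Lawson cone}\label{s5}

The next statement does not require stability.

\begin{prop}\label{one}
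Let $m+n=8$, $m\ge n\ge2$. Let $\Sigma_k$ be $s_k$-minimal cones whose
links $\Gamma_k$ converge in $C^2$, with multiplicity one, to the link
$\Gamma$ of $C=C_m^n$. Then $\Sigma_k$ is a rotation of $C_m^n(s_k)$ for
all large $k$.
\end{prop}

\noindent{\bf Proof.}
The link $\Gamma$ is the product of two spheres of dimensions $m-1$ and
$n-1$, with squared radii $\frac{m-1}6$ and $\frac{n-1}6$. The second
fundamental form of $C$ satisfies $|A|^2=6/|x|^2$. The eigenvalues of
$-\Delta$ on the first factor are $0,6,\frac{12m}{m-1},\dots$, and
similarly on the second. Therefore the solutions of
\begin{equation}\label{ker}
\Delta_\Gamma h+12h=0
\end{equation}
are the linear combinations of the products $y_iz_j$, and they form a
space of dimension $mn$.

Let $\nu_k$ be the normal of $\Sigma_k$, oriented so that it converges,
and set
$$
W_k=\{Rx\cdot\nu_k:\ R\in\mathfrak{so}(8)\},\qquad
\mathfrak g_k=\{R\in\mathfrak{so}(8):\ Rx\cdot\nu_k=0\text{ on }\Sigma_k\}.
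$$
Then $\dim W_k+\dim\mathfrak g_k=28$. The elements of $W_k$ are
homogeneous of degree one. Since \eqref{H} is invariant under rotations,
they satisfy $\JJ^{s_k}_{\Sigma_k}[h]=0$; see \cite{ddw1,ffmmm} for the
linearization. Their linear growth is harmless, because
$|y|\,|y|^{-8-s}$ is integrable at infinity on $\Sigma_k$.

\medskip\noindent{\bf Claim 1.} For large $k$, $\dim W_k\le mn$.

We have $\Sigma_k=\Psi_k(C)$, where $\Psi_k$ is homogeneous of degree one
and tends to the identity in $C^2(\Gamma)$. The map $\Psi_k-\mathrm{id}$
has a homogeneous extension to $\R^8$ whose Lipschitz constant tends to
zero. Let $J_k$ be the Jacobian of $\Psi_k$. For $h\in W_k$, the function
$\phi=h\circ\Psi_k$ satisfies
$$
\EE^{a_k}(\phi,\psi)=\int_CV_k\phi\psi
$$
for all Lipschitz $\psi$ with compact support in $C^*$, where
$$
a_k(x,y)=\frac{J_k(x)J_k(y)|x-y|^{8+s}}{|\Psi_k(x)-\Psi_k(y)|^{8+s}},
\qquad V_k=\frac{2\ve}\omega\,J_k\,c_{\Sigma_k}^2\circ\Psi_k .
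$$
Here $a_k\to1$ uniformly. Let $A_k$ be the second fundamental form of
$\Sigma_k$. By the $C^2$ convergence,
$$
1-\nu_k(x)\cdot\nu_k(y)=\tfrac12|A_k(x)(y-x)|^2+o(|x-y|^2),
$$
uniformly in $k$ and locally uniformly in $x\ne0$. It follows that
$V_k\to|A|^2$ locally uniformly in $C^*$.

Suppose that $\dim W_k>mn$ along a subsequence. We choose $mn+1$ such
functions $\phi$ that are orthonormal in $L^2(\Gamma)$. By proposition
\ref{compact} they converge to $mn+1$ orthonormal solutions of
$\Delta_C\phi+6\phi/|x|^2=0$, homogeneous of degree one. Their
restrictions to $\Gamma$ solve \eqref{ker}, which is impossible.

\medskip\noindent{\bf Claim 2.} For large $k$ there is an
$m$-dimensional subspace $P_k\subset\R^8$, converging to
$\R^m\times\{0\}$, such that
$\mathfrak g_k=\mathfrak{so}(P_k)\oplus\mathfrak{so}(P_k^\perp)$.

Consider the symmetric matrix
$$
M_k=\int_{\Gamma_k}(x\otimes\nu_k+\nu_k\otimes x).
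$$
On $\Gamma$ we may take $\nu=(-\alpha y,z/\alpha)$, where
$\alpha^2=\frac{n-1}{m-1}$. So $M_k$ converges to a matrix that is a
negative multiple of the identity on $\R^m$ and a positive multiple on
$\R^n$. Let $P_k$ be the sum of the negative eigenspaces of $M_k$.

If $R\in\mathfrak g_k$, then the rotations $e^{tR}$ preserve $\Gamma_k$
and its normal. Hence $R$ commutes with $M_k$ and preserves $P_k$. This
shows that
$\mathfrak g_k\subset\mathfrak{so}(P_k)\oplus\mathfrak{so}(P_k^\perp)$.
The algebra on the right has dimension $28-mn$, so equality follows from
Claim 1.

\medskip
Thus $\Gamma_k$ is a union of orbits of $SO(P_k)\times SO(P_k^\perp)$.
These orbits are compact and have dimension six, and $\Gamma_k$ is
connected, so it is a single orbit. After a rotation, $\Sigma_k$ has the
form $\{|z|=\alpha'|y|\}$, and by the uniqueness theorem of \cite{ddw1} it
is $C_m^n(s_k)$.
\qed

\medskip\noindent{\bf Proof of theorem \ref{thm1}.}
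Otherwise there are $s_k\to1$ and stable $s_k$-minimal cones with
disconnected links, none of which is a rotation of $C_7^1(s_k)$. A closed
embedded minimal hypersurface of $S^7$ is connected \cite{frankel}, so
case (a) of Theorem A cannot occur. Case (b) contradicts proposition
\ref{two}.
\qed

\medskip\noindent{\bf Proof of theorem \ref{thm2}.}
Otherwise there are $\delta>0$, $s_k\to1$ and stable $s_k$-minimal cones
$\Sigma_k$ that satisfy none of (i)--(iii). We apply Theorem A. Case (b)
is excluded by proposition \ref{two}. In case (a) the limit is not flat,
and by proposition \ref{one} it is not a rotation of a Lawson cone. It is
therefore exotic, and (iii) holds for large $k$, a contradiction.
\qed

\end{document}
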